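\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hem}{\overline{\mathbb{S}^2_+}}
\newcommand{\ep}{\varepsilon}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}
\numberwithin{equation}{section}

\title{\bf A direct proof of the height estimate for graphs\\
of prescribed mean curvature in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bueno, G\'alvez and Mira gave five conditions, each of which bounds the height
of all graphs with planar boundary whose mean curvature is a given positive
$C^1$ function of the unit normal. We give a short proof of their theorem, with
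explicit bounds. Two integrations by parts and the coarea formula replace the
pointwise curvature estimate and the limit surfaces of the original argument.
\end{abstract}

\section{Introduction}

Given a $C^1$ function $\cH$ on the unit sphere, an oriented surface in $\R^3$
is an \emph{$\cH$-surface} if its mean curvature $H$ and its unit normal $\eta$
are related by
\begin{equation}
H=\cH(\eta).
\end{equation}

When $\cH$ is a positive constant, Meeks \cite{Me} bounded the height of all
graphs with planar boundary, compact or not, and used the bound to rule out
properly embedded examples of finite topology with one end. His proof reflects
the graph in tilted planes, which a general $\cH$ does not allow. In fact, the
bound fails for some positive functions $\cH$. Bueno, G\'alvez and Mira
\cite[Theorem 3.5]{BGM} found five sufficient conditions for it to hold. This
height estimate is the main theorem behind their results on properly embedded
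$\cH$-surfaces. The purpose of this paper is to prove it more simply, under the
same hypotheses. Their separate results on stable surfaces are not considered
here.

The proof in \cite{BGM}, later adapted to product spaces by Bueno \cite{Bu}, is
the only one we know of. It takes three limits of surfaces. A blow-up, together
with Osserman's theorem on the Gauss map of complete minimal surfaces, gives a
curvature estimate. A compactness theorem based on Schauder theory, followed by
the strong maximum principle, turns a sequence of ever taller graphs into a
complete graph. Finally, vertical translates of that graph are shown to
subconverge to a cylinder over a closed curve that encloses its domain.

We work instead on one graph. A portion of height $T$ has area $O(T)$, while its
horizontal projection has bounded area. So it is nearly vertical on average,
and the equation of the angle function converts this into a statement about
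curvature: some level curve satisfies the equation of a vertical $\cH$-cylinder
up to an $L^1$ error $O(T^{-1/2})$. Integrating once around that curve gives
the theorem. No limit surface is formed, and the only maximum principle needed
is the second derivative test.

The paper is organized as follows.

{\bf Section \ref{sec:basic}} fixes notation and records an integral inequality
for the angle function. It comes from the logarithmic test function of
Fischer-Colbrie and Schoen \cite{FS}, which was applied to operators with a
first order term in \cite{GS} and \cite[Section 4]{BGM}. Inequalities of this
kind, and area bounds by truncation of the height, are also classical in the
theory of gradient estimates \cite[Chapter 16]{GT}.

{\bf Section \ref{sec:height}} proves the height estimate, Theorem
\ref{th:main}. The new step is Proposition \ref{pro:level}, which finds the
level curve. The coarea formula was used earlier by L\'opez \cite{Lo} and by
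Bueno and L\'opez \cite{BL} for a different purpose, namely to bound height in
terms of area. As in \cite{BGM}, we begin with Meeks' sliding ball argument,
and end by comparing with a barrier and reducing the last three conditions to
the second. These steps are proved in full. In Section \ref{sec:end} we recall
how the classification of properly embedded $\cH$-surfaces with at most one end
follows.

\section{Basic properties of $\cH$-graphs}\label{sec:basic}

Let $\Sp^2_+=\Sp^2\cap\{x_3>0\}$, let $S^1$ be its boundary circle, and let
$\cH\in C^1(\hem)$ be positive. Writing $\nabla_{\Sp}$ for the spherical
gradient, put
\[
\Lambda=\max\big(\cH^2+|\nabla_{\Sp}\cH|^2\big)^{1/2}.
\]
All graphs $x_3=u(x)$ are of class $C^2$ over an open set $\Omega\subset\R^2$,
possibly unbounded, and carry the upward normal
$\eta=(-Du,1)/\sqrt{1+|Du|^2}$. The shape operator is $A=-d\eta$, and
$2H=\operatorname{tr}A$. A graph has \emph{zero boundary values} if $u$,
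extended by $0$ outside $\Omega$, is continuous on $\R^2$.

By the \emph{comparison principle} we mean the following elementary fact. At an
interior local minimum of $u-v$ we have $Du=Dv$ and $D^2u\ge D^2v$. Hence the
two graphs have the same normal there, and their mean curvatures satisfy
$H_u\ge H_v$.

\subsection{The angle function}

On a graph $\Sigma$, with its induced gradient $\nabla$ and Laplacian $\Delta$,
the angle function $\nu=\langle\eta,e_3\rangle\in(0,1]$ satisfies
\begin{equation}\label{eq:basic}
|\nabla x_3|^2+\nu^2=1,\qquad \nabla\nu=-A\nabla x_3,\qquad \Delta x_3=2H\nu .
\end{equation}
We also need the classical identity
$\Delta\nu+|A|^2\nu=-2\langle\nabla H,\nabla x_3\rangle$, in the weak form
\begin{equation}\label{eq:weak}
\int_\Sigma\big(\langle\nabla\nu,\nabla\psi\rangle-|A|^2\nu\psi\big)
=2\int_\Sigma\psi\,\langle\nabla H,\nabla x_3\rangle ,
\end{equation}
where $\psi$ is Lipschitz with compact support. This is valid whenever
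$u\in C^2$ and $H\in C^1$. Indeed, once the right side is written as
$-2\int H\operatorname{div}(\psi\nabla x_3)$, only two derivatives of $u$
occur, so the formula passes from smooth graphs to $C^2$ graphs by
approximation.

\begin{lem}\label{lem:angle}
On an $\cH$-graph, let $Q=(|A|^2+|\nabla\log\nu|^2)^{1/2}$. Every compactly
supported Lipschitz function $f$ satisfies
\[
\|fQ\|_{L^2}\le 2\,\|\nabla f-f\,\nabla_{\Sp}\cH(\eta)\|_{L^2}.
\]
\end{lem}

\begin{proof}
By the chain rule and \eqref{eq:basic},
$\langle\nabla H,\nabla x_3\rangle=\langle\nabla_{\Sp}\cH(\eta),\nabla\nu\rangle$.
Thus \eqref{eq:weak} with $\psi=f^2/\nu$ reads
\[
\int_\Sigma f^2Q^2
=2\int_\Sigma\big\langle\nabla f-f\,\nabla_{\Sp}\cH(\eta),\,f\nabla\log\nu\big\rangle .
\]
Now use $|\nabla\log\nu|\le Q$ and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Vertical cylinders}

The vertical cylinder over a plane curve with unit normal $\xi$ and curvature
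$\kappa$ is an $\cH$-surface exactly when $\kappa=2\cH(\xi)$. Put
$\tau(\theta)=(\cos\theta,\sin\theta)$ and
$n(\theta)=(-\sin\theta,\cos\theta)$. Parametrized by its tangent angle, such a
curve is a translate of
\begin{equation}\label{eq:gamma}
\gamma(\theta)=\int_0^\theta\frac{\tau(\alpha)}{2\cH(n(\alpha))}\,d\alpha .
\end{equation}
Since $n$ is $\tau$ rotated by a right angle,
\begin{equation}\label{eq:period}
|\gamma(\theta+2\pi)-\gamma(\theta)|=\frac{|P|}{2},\qquad\text{where}\quad
P=\int_{S^1}\frac{\xi}{\cH(\xi)}\,d\xi .
\end{equation}
If $P=0$, then $\gamma$ is a closed convex curve, and $\Omega_\cH$ denotes the
compact convex set that it bounds.

\section{Height estimates and properly embedded surfaces}\label{sec:height}

\subsection{Size and curvature of horizontal sections}

The first lemma is a version of \cite[Lemma 2.4]{Me}, and its proof uses
Meeks' idea.

\begin{lem}\label{lem:meeks}
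Let $\Sigma$ be a graph $x_3=u(x)$ with zero boundary values and $H>1$. Then:
\begin{enumerate}
\item[(a)] $u\le0$, and $\Omega$ contains no closed unit disk.
\item[(b)] Each component of $\{u<-3\}$ lies in a square of side $2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Given $p\in\Omega$, let $q$ maximize $u(x)+\sqrt{1-|x-p|^2}$ on the disk
$|x-p|\le1$. Suppose that $q\in\Omega$. Then $|q-p|<1$, because on the boundary
circle the inward radial derivative is $+\infty$. Comparison with the lower
unit hemisphere gives $H\le1$ at $q$, which is false. So $q\notin\Omega$, and
$u(p)+1\le\sqrt{1-|q-p|^2}\le1$.

(b) Suppose that a component has width greater than $2$ in, say, the
$x_1$-direction. After a translation, it contains a simple polygonal arc
$\Gamma$ that crosses a strip $\{|x_1|<d\}$, $d>1$, and cuts it into two open
parts. Let $U$ be the part on which $x_2$ is bounded below, and consider the
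closed set
\[
F=\{(x,z)\in\overline U\times\R:\ z\le u(x)\}.
\]
The closed unit ball $B_s$ centered at $(0,s,-2)$ misses $F$ for $s\ll0$. It
meets $F$ for $s\gg0$, since its projection then lies in $U$ and, by (a),
contains a zero of $u$. Take the least $s$ for which there is a point
$(x,z)\in B_s\cap F$. The interior of $B_s$ misses $F$. As $u(x)\ge z\ge-3$, we
have $x\notin\Gamma$, and so $x\in U$. Near $(x,z)$, therefore, $F$ is the
whole region on and below the graph of $u$. It follows that $u(x)=z\le-1$, so
$x\in\Omega$, and that $B_s$ touches $\Sigma$ from above. This contradicts
$H>1$.
\end{proof}

Now let $\cH>1$, let $x_3=u(x)$ be an $\cH$-graph with zero boundary values,
and let $D$ be a component of $\{u<-3\}$. By the lemma, $\overline D$ is a
compact subset of $\Omega$, of area at most $4$. The \emph{depth}
\[
w=-3-u:\overline D\to[0,\infty)
\]
vanishes exactly on $\partial D$. Its regular level sets in $D$ are finite
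unions of $C^2$ Jordan curves. Let $\kappa$ be their curvature with respect to
the normal $\xi=Dw/|Dw|$.

\begin{pro}\label{pro:level}
If $2\le T<\max w$, then $w$ has a regular value $t\in(0,T)$ such that
\begin{equation}\label{eq:level}
E(t):=\int_{\{w=t\}}|\kappa-2\cH(\xi)|\,ds\ \le\ \ep(T):=100\sqrt{\Lambda^3/T}.
\end{equation}
\end{pro}

\begin{proof}
View $w$ as a function on the graph $\Sigma_D$ over $D$, and let
$M\subset\Sigma_D$ be the part where $w<T$. Since $\nu$ is the Jacobian of the
projection onto $D$,
\begin{equation}\label{eq:nu}
\int_{\Sigma_D}\nu^2\le\int_{\Sigma_D}\nu\le4 .
\end{equation}
Multiplying $-\Delta w=2H\nu$ by $\min(w,T)$ and integrating by parts gives
$\int_M|\nabla w|^2\le8\Lambda T$. As $|\nabla w|^2+\nu^2=1$ and $\Lambda>1$,
the area of $M$ satisfies
\begin{equation}\label{eq:area}
|M|\le8\Lambda T+4\le12\Lambda T .
\end{equation}
Let $\varphi(t)=\max\{0,\min\{1,t,T-t\}\}$, and let $f=\varphi(w)$, extended by
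zero outside $\Sigma_D$. Then $0\le f\le1$ and $|\nabla f|\le1$, so Lemma
\ref{lem:angle} gives
\begin{equation}\label{eq:Q}
\|fQ\|_{L^2}\le2(1+\Lambda)|M|^{1/2}\le4\Lambda|M|^{1/2}.
\end{equation}

Next consider a point where $\lambda=|\nabla w|$ is not zero, and put
$e=\nabla w/\lambda$. There $\eta=\lambda\xi+\nu e_3$, so the level curve has
normal curvature $\lambda\kappa$. Since $e$ is orthogonal to that curve,
\[
2\cH(\eta)=\lambda\kappa+\langle Ae,e\rangle .
\]
By \eqref{eq:basic},
\[
|Ae|^2=(\nu^2+\lambda^2)|Ae|^2=\nu^2|Ae|^2+|\nabla\nu|^2\le\nu^2Q^2 .
\]
Also $|\cH(\eta)-\lambda\cH(\xi)|\le\Lambda|\eta-\lambda\xi|=\Lambda\nu$,
because the $1$-homogeneous extension of $\cH$ to the upper half-space has
gradient of length at most $\Lambda$. Hence
\begin{equation}\label{eq:point}
|\kappa-2\cH(\xi)|\,|\nabla w|\le\nu\,(Q+2\Lambda).
\end{equation}

The coarea formula, the Cauchy--Schwarz inequality and
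\eqref{eq:nu}--\eqref{eq:point} now give
\[
\int_0^T\varphi(t)E(t)\,dt\le\int_M\nu\,f\,(Q+2\Lambda)
\le2\cdot6\Lambda\sqrt{12\Lambda T}<50\sqrt{\Lambda^3T}.
\]
Almost every $t$ is a regular value, by Sard's theorem for $C^2$ functions of
two variables. Since $\int_0^T\varphi=T-1\ge T/2$, one of these values
satisfies \eqref{eq:level}.
\end{proof}

\subsection{The height estimate}

We use the terminology of \cite{BGM}. The direction $e_3$ can be replaced by
any other through a change of coordinates.

\begin{defi}
The function $\cH$ admits a \emph{uniform height estimate} if there is a
constant $C(\cH)$ such that $|u|\le C(\cH)$ for all $\cH$-graphs $x_3=u(x)$
with zero boundary values.
\end{defi}

A \emph{hemisphere} is a compact surface with boundary that has positive
principal curvatures and Gauss image $\hem$, and whose interior is a graph over
a convex disk. Its Gauss map is then a diffeomorphism onto $\hem$. If it is an
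$\cH$-surface, it is called an \emph{$\cH$-hemisphere}.

\begin{teo}[Bueno, G\'alvez, Mira]\label{th:main}
A positive function $\cH\in C^1(\hem)$ admits a uniform height estimate in each
of the following cases.
\begin{enumerate}
\item The vector $P$ of \eqref{eq:period} is not zero.
\item $P=0$, and some graph $x_3=v(x)$, whose domain contains $\Omega_\cH$,
satisfies $H>\cH(\eta)$ over $\Omega_\cH$.
\item An $\cH$-hemisphere exists.
\item An $\cH^*$-hemisphere exists for some $\cH^*\in C^1(\hem)$ that equals
$\cH$ on $S^1$ and exceeds $\cH$ on $\Sp^2_+$.
\item $\max\cH<2\min_{S^1}\cH$.
\end{enumerate}
\end{teo}

A dilation by a factor $a>0$ replaces $\cH$ with $\cH/a$, and preserves the
five conditions and the conclusion. So we may assume that $\cH>1$. With this
normalization, the proof gives the explicit bounds \eqref{eq:b1} and
\eqref{eq:b2} below.

\subsection{Proof of Theorem \ref{th:main}}

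Let $x_3=u(x)$ be an $\cH$-graph with zero boundary values. By Lemma
\ref{lem:meeks}, $u\le0$. Suppose that $u(p)<-3-T$ for some $p$ and some
$T\ge2$. Apply Proposition \ref{pro:level} to the component $D$ that contains
$p$, and let $G$ be the component of $\{w>t\}$ that contains $p$.

Parametrize the outer boundary curve of $G$ counterclockwise by arclength, as
$c:[0,\ell]\to\R^2$, and write $c'(s)=\tau(\theta(s))$. Then $\xi=n(\theta)$,
$\theta'=\kappa$ and $\theta(\ell)=\theta(0)+2\pi$. By \eqref{eq:gamma},
\[
\big|(c-\gamma\circ\theta)'\big|=\Big|1-\frac{\kappa}{2\cH(\xi)}\Big|
\le\frac12\,|\kappa-2\cH(\xi)| .
\]
Translate the graph horizontally so that $c(0)=\gamma(\theta(0))$. Integrating
and using \eqref{eq:level}, we get
\begin{equation}\label{eq:close}
|c(s)-\gamma(\theta(s))|\le\ep(T)/2\qquad\text{for all }s\in[0,\ell].
\end{equation}

\emph{Item 1.} Since $c(\ell)=c(0)$, taking $s=\ell$ in \eqref{eq:close} and
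using \eqref{eq:period} gives $|P|\le\ep(T)$, that is,
$T\le10^4\Lambda^3/|P|^2$. This number exceeds $2$, because $|P|\le2\pi$.
Therefore
\begin{equation}\label{eq:b1}
|u|\le3+10^4\Lambda^3/|P|^2 .
\end{equation}

\emph{Item 2.} Choose $\delta>0$ so that $v$ is defined, and its graph
satisfies $H>\cH(\eta)$, over the compact convex set
$N=\{x:\operatorname{dist}(x,\Omega_\cH)\le\delta\}$. (If $v$ is given on a
closed domain, first extend it as a $C^2$ function.) Take
$T=\max\{2,\,2500\Lambda^3/\delta^2\}$, so that $\ep(T)/2\le\delta$.

If $u(p)<-3-T$, then $c$ lies in $N$ by \eqref{eq:close}, and so
$\overline G\subset N$ by convexity. The function $u-v$ has no minimum in $G$,
since there we would have $\cH(\eta)=H_u\ge H_v>\cH(\eta)$. Its minimum on
$\overline G$ is thus attained on $\partial G$, where $u=-3-t>-3-T$. This gives
$u(p)\ge-3-T-(\max_Nv-\min_Nv)$. So at every point
\begin{equation}\label{eq:b2}
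|u|\le3+\max\{2,\,2500\Lambda^3/\delta^2\}+\max_Nv-\min_Nv .
\end{equation}

\emph{Items 3, 4 and 5.} By item 1 we may assume that $P=0$. In each case there
is a hemisphere $S$ with $H\ge\cH(\eta)$, whose principal curvatures are less
than $2\cH(\eta)$ wherever $\eta\in S^1$. In items 3 and 4 it is the given one,
since at such points the principal curvatures are positive and add up to
$2\cH(\eta)$. In item 5 it is the round hemisphere of radius $1/\max\cH$.

Let $X(\theta)\in S$ be the point with normal $n(\theta)$, and let
$\beta(\theta)$ be its projection to $\R^2$. Differentiating $\eta(X)=n$ gives
$X'=A^{-1}\tau$, a vector orthogonal to $n$. Hence
\[
\beta'=\langle A^{-1}\tau,\tau\rangle\,\tau,\qquad
\langle A^{-1}\tau,\tau\rangle>\frac1{2\cH(n)} .
\]
So $\beta$, $\gamma$ and $\beta-\gamma$ are closed curves whose derivatives are
positive multiples of $\tau(\theta)$. They bound convex bodies $K$,
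$\Omega_\cH$ and $K'$, with inner normal $n(\theta)$ at the parameter $\theta$.
Adding support functions gives $K=\Omega_\cH+K'$, which is Blaschke's rolling
theorem in the plane.

Translate $S$ so that $0\in\operatorname{int}K'$. Then
$\Omega_\cH\subset\operatorname{int}K$, and $S$ is a graph over
$\operatorname{int}K$. For $\mu<1$ close to $1$, the surface $\mu S$ is still a
graph over a neighborhood of $\Omega_\cH$, and its mean curvature is at least
$\cH(\eta)/\mu>\cH(\eta)$. Item 2 applies, and the theorem is proved. \qed

\subsection{Surfaces with at most one end}\label{sec:end}

We close with the main application, \cite[Theorem 3.15]{BGM}. The deduction
follows \cite{BGM}, except for the argument that the genus is zero. As there,
it uses Alexandrov reflection and three earlier results, none of which was
needed above.
\begin{enumerate}
\item[(i)] (Guan and Guan \cite{GG}.) If a positive $\cH\in C^2(\Sp^2)$ is
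invariant under a group of isometries with no common fixed point in $\Sp^2$,
then there is an $\cH$-sphere $S_\cH$ with positive principal curvatures.
\item[(ii)] (G\'alvez and Mira \cite{GM}.) When such a sphere exists, every
immersed $\cH$-sphere is a translate of it.
\item[(iii)] (Meeks' plane separation lemma \cite{Me}; see also
\cite[Lemma 1.5]{KKS}.) Consider a properly embedded copy of
$S^1\times[0,\infty)$ with $H\ge H_0>0$, and two closed half-spaces at distance
greater than $2/H_0$. Its intersection with one of them has only compact
components.
\end{enumerate}

\begin{teo}[Bueno, G\'alvez, Mira]
Let $v_1,v_2,v_3$ be linearly independent unit vectors, and let
$\cH\in C^2(\Sp^2)$ be positive and invariant under the reflections in the
planes $v_i^\perp$. Then every connected, properly embedded $\cH$-surface
$\Sigma$ with finite topology and at most one end is a translate of $S_\cH$.
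\end{teo}

\begin{proof}
The sphere $S_\cH$ exists by (i), and contains an $\cH$-hemisphere in each
direction. Item 3 of Theorem \ref{th:main} gives a common height bound $C$ for
the directions $\pm v_i$. Cut $\Sigma$ by a transverse plane orthogonal to
$v_i$, and consider a compact component on either side. By Alexandrov
reflection, the part beyond half its height is a graph oriented towards the
plane. So the component stays within distance $2C$ of the plane.

Suppose that $\Sigma$ is unbounded in the direction of $v_i$ or $-v_i$. Choose
a slab orthogonal to $v_i$, of width greater than $2/\min\cH$ and with faces
transverse to $\Sigma$, such that $\Sigma$ has points on both sides at distance
greater than $2C$ from it. These points lie in noncompact components of
$\Sigma$ minus the open slab. Each of these components contains a proper ray,
which eventually stays in the annular end of $\Sigma$. This contradicts (iii).
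So $\Sigma$ is bounded, hence compact.

Alexandrov reflection now shows that $\Sigma$ is a symmetric bigraph over a
plane orthogonal to each $v_i$. Put the origin at the common point of the three
planes. Then $\langle x,v_i\rangle$ and $\langle\eta,v_i\rangle$ vanish at the
same points of $\Sigma$ and have opposite signs elsewhere. The linear map
$Bx=\sum_i\langle x,v_i\rangle v_i$ is positive definite, and
$\langle Bx,\eta\rangle<0$ on $\Sigma$, since $\eta$ is not orthogonal to all
the $v_i$. Projection along the flow of $x'=Bx$ is therefore a local
diffeomorphism from $\Sigma$ to $\Sp^2$. Thus $\Sigma$ is a sphere, and (ii)
applies.
\end{proof}

\end{document}
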